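\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Am}{A_{\rm m}}
\newcommand{\Bm}{B_{\rm m}}
\newcommand{\As}{A_{\rm s}}
\newcommand{\Bs}{B_{\rm s}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Data-driven Model Reference Control with Guaranteed Stability: A Complete Characterization and Its Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

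\begin{abstract}
Approximate model reference control asks for gains that keep every system consistent with a noisy data set close to a reference model. Wang, Baldi and van Waarde characterized when this can be done with guaranteed stability, assuming either zero tolerances or both a Slater condition and an eigenvalue condition. This paper gives necessary and sufficient conditions without these assumptions. They consist of finitely many matrix inequalities with at most one scalar unknown each, they yield explicit gains, and they can be decided exactly in polynomial time. The noise level that can be certified grows by an unbounded factor. In contrast, the problem is NP-hard if the tolerance is a design variable, if only the consistent systems must be stable, or if state data are replaced by input/output data.
\end{abstract}

\begin{IEEEkeywords}
Data informativity, model reference control, real stability radius, computational complexity.
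\end{IEEEkeywords}

\section{Introduction}

In model reference control (MRC), the specification is itself a dynamical system, which the closed loop should imitate. If the plant is unknown, the gains must be obtained from measurements. A design from persistently exciting data was given in \cite{breschi}. The informativity framework \cite{informativity} asks the sharper question of exactly which data sets permit a design.

For MRC this question was studied by Wang, Baldi and van Waarde \cite{wang}. They settled the noiseless case. For noisy data they introduced approximate MRC with guaranteed stability, and characterized it in \cite[Thm.~4]{wang} using results from \cite{qmi,beyond}. For nonzero tolerances, their theorem has two assumptions: a Slater condition on the data, and the absence of imaginary eigenvalues of a matrix built from the reference model and the tolerances. The second assumption confines the theorem to cases in which stability has a common quadratic Lyapunov certificate. The approach has since been extended to adaptive control \cite{bridging,robust}, and the stability analysis in \cite{robust} rests on an eigenvalue assumption of the same kind.

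This paper removes both assumptions and examines how far the resulting theorem can be extended. The contributions are as follows.
\begin{itemize}
\item We characterize informativity for approximate MRC for all data and tolerances (Theorem~\ref{Tmatch}). The gains are eliminated from the conditions and then given explicitly.
\item We show that stability of all approximately matching systems is decided at no more than $8n^2+6n+1$ frequencies, where $n$ is the state dimension (Theorem~\ref{Tstab}). This gives the main result, a characterization of informativity with guaranteed stability that needs neither assumption and is decidable in polynomial time (Theorem~\ref{Tmain}).
\item We prove that choosing the tolerance, as is done in the numerical study of \cite{wang}, is NP-hard, even with an exponentially large gap. We also prove NP-hardness when only the consistent systems must be stable, and for the direct input/output version of the problem, a direction proposed in \cite{wang} (Theorem~\ref{Thard}). The feasible tolerances can form exponentially many connected components (Corollary~\ref{Ccomp}).
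\end{itemize}

Several ideas come from earlier work. Gains were eliminated from data-based stabilization conditions in \cite{qmi}. The test at a single frequency is a form of the real stability radius theory of Qiu et al.\ \cite{qiu} and Bernhardsson, Rantzer and Qiu \cite{brq}; an iterative algorithm for that radius is given in \cite{sreedhar}. What we add to this theory is the exact reduction to an explicit finite set of frequencies. Stabilization is known to be NP-hard with bounded gains \cite{blondel} and with static output feedback \cite{lofberg,ahmadi,barkai}, and parts (b) and (c) of Theorem~\ref{Thard} are relatives of these results. In particular, L\"ofberg \cite{lofberg} encodes signs of products at separate frequencies and combines them by Rouch\'e's theorem. Our Lemma~\ref{Lgadget} is a scale-invariant construction of this type, needed because a whole segment through the reference model must be stable.

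Section~II fixes the setting. Sections~III and~IV treat matching and stability, and Section~V proves the hardness results. Section~VI measures the improvement over \cite{wang} on an example, and Section~VII concludes.

\section{Preliminaries}

\subsection{Notation}
We write $\mathbb{S}^n$ for the real symmetric $n\times n$ matrices, $\T$ for the unit circle, $e_j$ for the standard basis vectors, and $\col(\cdot)$ for vertical stacking. For a matrix $A$, the symbols $\bar A$, $A^*$, $A^\dagger$, $\|A\|$ and $\rho(A)$ denote its conjugate, conjugate transpose, pseudo-inverse, spectral norm and spectral radius. It is \emph{Schur} if $\rho(A)<1$ and a \emph{contraction} if $\|A\|\le1$. The Euclidean norm is $|\cdot|$. We repeatedly use the standard fact that, for real matrices $Y$ and $Z$,
\begin{equation}\label{douglas}
Z^\top Z\le Y^\top Y\iff Z=\Delta Y\text{ for a real contraction }\Delta,
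\end{equation}
where one may take $\Delta=ZY^\dagger$. Complexity statements refer to rational inputs written in binary.

\subsection{Quadratic matrix inequalities}
For $\Pi\in\mathbb{S}^{q+r}$ with blocks $\Pi_{ij}$, let $\Pi|\Pi_{22}=\Pi_{11}-\Pi_{12}\Pi_{22}^\dagger\Pi_{21}$ and
\[
\mathcal Z_r(\Pi)=\{Z\in\R^{r\times q}\mid \col(I,Z)^\top\Pi\col(I,Z)\ge0\}.
\]
Let $\mathbf\Pi_{q,r}$ be the set of all $\Pi$ with $\Pi_{22}\le0$, $\ker\Pi_{22}\subseteq\ker\Pi_{12}$ and $\Pi|\Pi_{22}\ge0$.

\begin{lemma}[{\cite[Lemma 4.5 and Thm. 4.7]{qmi}}]\label{Lqmi}
Let $N\in\mathbf\Pi_{q,r}$ and $M\in\mathbb{S}^{q+r}$.
\begin{itemize}
\item[(a)] If $z=\col(a,y)$ with $0\ne a\in\R^q$ satisfies $z^\top Nz\ge0$, then $y=Za$ for some $Z\in\mathcal Z_r(N)$.
\item[(b)] If $N\not\le0$, then $\mathcal Z_r(N)\subseteq\mathcal Z_r(M)$ if and only if $M\ge\alpha N$ for some $\alpha\ge0$.
\end{itemize}
\end{lemma}

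\subsection{Informativity for approximate MRC}
We adopt the setting of \cite{wang}. The plant, reference model and controller are
\[
x(t+1)=\As x(t)+\Bs u(t)+w(t),\qquad x_{\rm m}(t+1)=\Am x_{\rm m}(t)+\Bm r(t),\qquad u=Kx+Lr,
\]
with $x\in\R^n$, $u\in\R^m$, $r\in\R^p$ and $\Am$ Schur. The pair $(\As,\Bs)$ is unknown. The matrices $X_-,X_+,U_-,W_-$ have columns $x(t),x(t+1),u(t),w(t)$ for $t=0,\dots,T-1$. The noise satisfies $W_-^\top\in\mathcal Z_T(\Phi)$ for a given $\Phi\in\mathbf\Pi_{n,T}$. The systems consistent with the data form the set
\[
\Sigma=\{(A,B)\mid \mat{A&B}^\top\in\mathcal Z_{n+m}(N)\},\qquad
N=\mat{I&X_+\\0&-X_-\\0&-U_-}\Phi\mat{I&X_+\\0&-X_-\\0&-U_-}^\top .
\]
It contains $(\As,\Bs)$, and $N\in\mathbf\Pi_{n,n+m}$; see the proof of \cite[Thm.~2]{wang}.

Given tolerances $D^A,D^B\ge0$ and weights $\Gamma^A,\Gamma^B>0$, let $\Sigma^{K,L}$ be the set of all $(A,B)$ with
\begin{equation}\label{match}
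(A+BK-\Am)\Gamma^A(A+BK-\Am)^\top\le D^A,\qquad (BL-\Bm)\Gamma^B(BL-\Bm)^\top\le D^B.
\end{equation}
The weights are diagonal in \cite{wang}, but need not be here.

\begin{definition}[\cite{wang}]\label{Dinf}
The data are \emph{informative for approximate MRC} if $\Sigma\subseteq\Sigma^{K,L}$ for some $K$ and $L$. They are so \emph{with guaranteed stability} if, in addition, $A+BK$ is Schur for all $(A,B)\in\Sigma^{K,L}$.
\end{definition}

Put $V^A=\col(-\Am,I)$ and $V^B=\col(-\Bm,0_{n\times p})$. For $\star\in\{A,B\}$ and a gain $G$, define
\[
R^\star=\diag(D^\star,0)-V^\star\Gamma^\star(V^\star)^\top,\qquad
M^\star(G)=\diag(D^\star,0,0)-\mat{V^\star\\G}\Gamma^\star\mat{V^\star\\G}^\top .
\]
Then \eqref{match} says that $\mat{A&B}^\top$ lies in both $\mathcal Z_{n+m}(M^A(K))$ and $\mathcal Z_{n+m}(M^B(L))$. For $\lambda\in\C$, let
\begin{equation}\label{psixi}
\Psi(\lambda)=\mat{I\\\lambda I}^*R^A\mat{I\\\lambda I},\qquad
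\Xi(\lambda)=\mat{I\\\lambda I}^\top R^A\mat{I\\\lambda I}.
\end{equation}
The first matrix is Hermitian and the second is complex symmetric. In terms of the blocks $R_{ij}$ of $R^A$, we have $\Psi(\lambda)=R_{11}+R_{22}+\lambda R_{12}+\lambda^{-1}R_{21}$ on $\T$.

We can now state \cite[Thm.~4]{wang}. Assume that $D^A=D^B=0$, or that $N\not\le0$ and
\begin{equation}\label{ham}
\mat{0&\Psi(1)^{-1}\\\Psi(-1)&2(R_{12}-R_{21})\Psi(1)^{-1}}\ \text{ has no imaginary eigenvalue.}
\end{equation}
The condition given there for informativity with guaranteed stability is that, for some $K,L$ and $\alpha_1,\alpha_2>0$,
\begin{equation}\label{old}
M^A(K)\ge\alpha_1N,\qquad M^B(L)\ge\alpha_2N,\qquad\Psi(1)<0.
\end{equation}
By Schur complements, these are linear matrix inequalities (LMIs). For imaginary $s$,
\[
(1-s^2)\Psi\big(\tfrac{s-1}{s+1}\big)=\Psi(-1)+2s(R_{12}-R_{21})-s^2\Psi(1),
\]
and the right-hand side is singular exactly when $s$ is an eigenvalue of the matrix in \eqref{ham}. Thus \eqref{ham} means that $\Psi$ is invertible on all of $\T$.

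\section{Approximate MRC for Arbitrary Data}

The Slater condition $N\not\le0$ cannot just be deleted from this statement.

\begin{example}
Take $X_-=1$, $X_+=\frac12$, $U_-=0$, $\Phi=\diag(0,-1)$, $\Am=\Bm=0$, $D^A=\frac14$, $D^B=0$ and unit weights. Then $\Sigma=\{\frac12\}\times\R$, and $K=L=0$ achieves approximate MRC with guaranteed stability. However, the leading $2\times2$ minor of $M^A(K)-\alpha N$ equals $-\frac14$ for all $K$ and $\alpha$. Hence \eqref{old} is infeasible.
\end{example}

Let $Q=N|N_{22}$, and let $N_x$ be $N$ with its last $m$ rows and columns removed. For $\star\in\{A,B\}$, consider the condition
\begin{equation}\label{cond}
\begin{cases}
D^\star\ge\alpha Q\ \text{ and }\ R^\star\ge\alpha N_x\ \text{ for some }\alpha\ge0,&\text{if }N\not\le0,\\
z^\top R^\star z\ge0\ \text{ for all }z\in\ker N_x,&\text{if }N\le0.
\end{cases}
\end{equation}
The scalar $\alpha$ may depend on $\star$.

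\begin{theorem}\label{Tmatch}
The data are informative for approximate MRC if and only if \eqref{cond} holds for $\star=A$ and for $\star=B$. In that case, gains $K$ and $L$ are given by \eqref{gain1} if $N\not\le0$ and by the linear equation \eqref{gain2} if $N\le0$, with $\star=A$ and $\star=B$ respectively.
\end{theorem}

\begin{proof}
The two gains can be chosen independently. We therefore drop $\star$ and show that \eqref{cond} holds if and only if $\mathcal Z_{n+m}(N)\subseteq\mathcal Z_{n+m}(M(G))$ for some $G$. Write $z=\col(z_x,z_u)$ with $z_u\in\R^m$, and let $a$ consist of the first $n$ entries of $z$.

(\underline{Sufficiency}): Let $N\not\le0$ and put $P=\diag(D,0,0)-\alpha N$. Since $N\in\mathbf\Pi_{n,n+m}$, we have $N\le\diag(Q,0,0)$, so $P\ge0$. Let $P_x$ and $P_{ux}$ be the upper left and lower left blocks of $P$, partitioned like $z$. Set
\begin{equation}\label{gain1}
G=P_{ux}P_x^\dagger V
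\end{equation}
and $J=\col(I,P_{ux}P_x^\dagger)$. A Schur complement gives $P\ge JP_xJ^\top$, while $R\ge\alpha N_x$ reads $P_x\ge V\Gamma V^\top$. As $JV=\col(V,G)$, we obtain
\[
M(G)-\alpha N=P-JV\Gamma V^\top J^\top\ge0,
\]
which implies the inclusion.

Let $N\le0$. Take $Y$ with image $\ker N_x$, and let $Y_1$ be its first $n$ rows. By \eqref{cond} and \eqref{douglas}, $\Gamma^{1/2}V^\top Y=\Delta D^{1/2}Y_1$ for a contraction $\Delta$. Consider the equation
\begin{equation}\label{gain2}
G^\top z_u=\Gamma^{-1/2}\Delta D^{1/2}a-V^\top z_x\qquad\text{for all }z\in\ker N.
\end{equation}
If $z\in\ker N$ and $z_u=0$, then $z_x\in\ker N_x$ and the right-hand side vanishes. Hence \eqref{gain2} has a solution $G$. On $\ker N$ it gives
\[
z^\top M(G)z=|D^{1/2}a|^2-|\Delta D^{1/2}a|^2\ge0.
\]
Since $N\le0$, the columns of $\col(I,Z)$ lie in $\ker N$ for every $Z\in\mathcal Z_{n+m}(N)$. The inclusion follows.

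(\underline{Necessity}): Let $Z_0=\col(I,-N_{22}^\dagger N_{21})$, so that $Z_0^\top NZ_0=Q$. If $N\not\le0$, Lemma~\ref{Lqmi}(b) gives $M(G)\ge\alpha N$ for some $\alpha\ge0$. The leading block of this inequality is $R\ge\alpha N_x$. Also, $D\ge Z_0^\top M(G)Z_0\ge\alpha Q$.

If $N\le0$, Lemma~\ref{Lqmi}(a) gives $z^\top M(G)z\ge0$ for all $z\in\ker N$ with $a\ne0$. Such vectors are dense in $\ker N$, which contains the columns of $Z_0$. So the inequality holds on all of $\ker N$. For $z_x\in\ker N_x$, the vector $z=\col(z_x,0)$ has $z^\top Nz=0$ and thus lies in $\ker N$. Therefore $z_x^\top Rz_x=z^\top M(G)z\ge0$.
\end{proof}

\begin{remark}
The value $\alpha=0$ must be allowed for $\star=B$. If $N\not\le0$, $\Bm=0$ and $D^B=0$, then $L=0$ works but no positive multiplier exists. Accordingly, $\alpha_2>0$ in \eqref{old} should be read as $\alpha_2\ge0$.
\end{remark}

\section{Stability Guarantees Without the Eigenvalue Assumption}

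Define the compact convex set
\[
\Bb(D,\Gamma)=\{F\in\R^{n\times n}\mid(F-\Am)\Gamma(F-\Am)^\top\le D\},\qquad\Bb=\Bb(D^A,\Gamma^A).
\]
The matrix $A$ does not occur in the second inequality of \eqref{match}. Hence
\begin{equation}\label{ball}
\{A+BK\mid(A,B)\in\Sigma^{K,L}\}=\Bb\qquad\text{whenever }\Sigma^{K,L}\ne\emptyset.
\end{equation}
Without \eqref{ham}, the inequality $\Psi(1)<0$ does not make all of $\Bb$ Schur: take $\Am=-0.9$, $D^A=0.04$ and $\Gamma^A=1$. Requiring $\Psi<0$ on all of $\T$ is too strong, as Section~VI shows. The missing information is in $\Xi$. The next lemma is the argument of \cite{qiu,brq} in our notation.

\begin{lemma}\label{Leig}
A number $\lambda\in\C$ is an eigenvalue of some $F\in\Bb$ if and only if $x^*\Psi(\lambda)x\ge|x^\top\Xi(\lambda)x|$ for some nonzero $x\in\C^n$.
\end{lemma}

\begin{proof}
By \eqref{douglas}, $F\in\Bb$ if and only if $(\Gamma^A)^{1/2}(F-\Am)^\top=\Delta(D^A)^{1/2}$ for a real contraction $\Delta$. The equation $F^\top x=\lambda x$ then reads $\Delta a=b$, where
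\[
a=(D^A)^{1/2}x,\qquad b=(\Gamma^A)^{1/2}(\lambda I-\Am^\top)x.
\]
Apply \eqref{douglas} to the two-column matrices formed by the real and imaginary parts of $a$ and $b$. It shows that such a $\Delta$ exists if and only if $|\re(\omega b)|\le|\re(\omega a)|$ for all $\omega\in\T$. Since $2|\re(\omega a)|^2=|a|^2+\re(\omega^2a^\top a)$, this is equivalent to $|a|^2-|b|^2\ge|a^\top a-b^\top b|$, which is the stated inequality.
\end{proof}

\begin{definition}\label{Dadm}
Let $H=H^*$ and $S=S^\top$ be complex $n\times n$ matrices. The pair $(H,S)$ is \emph{admissible} if $H$ has at most one nonnegative eigenvalue, counted with multiplicity, and either
\begin{itemize}
\item[(i)] $H$ is invertible and $S^*\bar H^{-1}S-\tau H>0$ for some $\tau\ge1$; or
\item[(ii)] $H$ is singular and $v^\top Sv\ne0$, where $v$ spans $\ker H$.
\end{itemize}
\end{definition}

The following equivalence is a Schur complement form of the criterion in \cite{qiu,brq}. We prove it directly because we need the last assertion.

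\begin{lemma}\label{Ladm}
The pair $(H,S)$ is admissible if and only if
\begin{equation}\label{hs}
x^*Hx<|x^\top Sx|\qquad\text{for all nonzero }x\in\C^n.
\end{equation}
Suppose that this holds and that $H$ has a positive eigenvalue. Then $(\tau-1)\det(\tau H-S^*\bar H^{-1}S)$ has only real roots, the largest root is simple, and the LMI in (i) holds for every $\tau$ strictly between the two largest roots.
\end{lemma}

\begin{proof}
If $H$ has two nonnegative eigenvalues, then $x^*Hx\ge0$ on a complex subspace of dimension two. This subspace contains a nonzero $x$ with $x^\top Sx=0$, so both properties fail. If $H<0$, both hold, with $\tau$ large. If $H\le0$ has a one-dimensional kernel, both reduce to (ii). It remains to treat $H$ with one positive and $n-1$ negative eigenvalues. In this case, $y^*Hy>0$ implies that $H$ is negative definite on $\{x\mid y^*Hx=0\}$.

(\underline{Sufficiency}): Assume (i), and let $x\ne0$ satisfy $x^*Hx\ge0$. For $y=H^{-1}\overline{Sx}$ we have
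\[
y^*Hx=x^\top Sx,\qquad y^*Hy=x^*S^*\bar H^{-1}Sx>x^*Hx\ge0.
\]
Split $x$ into a multiple of $y$ and a vector that is $H$-orthogonal to $y$. This shows that $y^*Hx\ne0$ and $|y^*Hx|^2\ge(y^*Hy)(x^*Hx)$. The first fact gives \eqref{hs} if $x^*Hx=0$, and the second gives it if $x^*Hx>0$.

(\underline{Necessity}): Assume \eqref{hs}. The ratio $x^*Hx/|x^\top Sx|$ attains a maximum $1/s\in(0,1)$ on the compact set $\{|x|=1,\ x^*Hx\ge0\}$. Scale a maximizer $v$ so that $v^*Hv=1$ and $v^\top Sv=s$. If $v^*Hy=0$ and $x=v+\omega y$ with $\omega\in\C$ small, then
\[
x^*Hx=1+O(|\omega|^2),\qquad|x^\top Sx|=s+2\re(\omega v^\top Sy)+O(|\omega|^2).
\]
Maximality forces $v^\top Sy=0$.

A change of basis $Z$ replaces $(H,S)$ by $(Z^*HZ,Z^\top SZ)$, and acts on $S^*\bar H^{-1}S-\tau H$ by congruence. We may therefore assume that $H=\diag(1,-I)$ and $S=\diag(s,S_1)$. By Takagi's factorization, $\{y^\top S_1y\mid|y|\le1\}$ is the closed disc of radius $\|S_1\|$ about zero. This disc cannot contain $-s$, since $x=\col(1,y)$ would then violate \eqref{hs}. Hence $\|S_1\|<s$. Now
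\[
S^*\bar H^{-1}S-\tau H=\diag(s^2-\tau,\ \tau I-S_1^*S_1)
\]
is positive definite for $\max\{1,\|S_1\|^2\}<\tau<s^2$. This proves (i) and the last assertion.
\end{proof}

We next single out the frequencies that matter. For $\lambda\in\T$, define
\[
\pi_\lambda(\tau)=(\tau-1)\det\mat{\Psi(\lambda)^\top&\lambda^{-1}\Xi(\lambda)\\\lambda\,\Xi(\lambda^{-1})&\tau\Psi(\lambda)}.
\]
Let $\mathcal S(\lambda)$ be the Sylvester matrix of $\pi_\lambda$ and $d\pi_\lambda/d\tau$, taken with formal degrees $n+1$ and $n$. It has size $2n+1$. The \emph{critical set} is
\begin{equation}\label{crit}
\Lambda=\Big\{\lambda\in\T\ \Big|\ \det\Psi(\lambda)=0\ \text{ or }\ \operatorname{rank}\mathcal S(\lambda)<\max_{\T}\operatorname{rank}\mathcal S\Big\}.
\end{equation}

\begin{theorem}\label{Tstab}
The following statements are equivalent.
\begin{itemize}
\item[(a)] Every matrix in $\Bb$ is Schur.
\item[(b)] $(\Psi(\lambda),\Xi(\lambda))$ is admissible for all $\lambda\in\T$.
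\item[(c)] $\Psi(1)<0$, and $(\Psi(\lambda),\Xi(\lambda))$ is admissible for all $\lambda\in\Lambda$.
\end{itemize}
Moreover, if $\Psi(1)<0$, then $\Lambda$ has at most $8n^2+6n$ elements.
\end{theorem}

\begin{proof}
We first count. If $\Psi(1)<0$, then $\det\Psi$ is a nonzero Laurent polynomial on $\T$ with exponents in $[-n,n]$, so it has at most $2n$ zeros. The entries of $\mathcal S$ are Laurent polynomials with exponents in $[-2n,2n]$. Choose a minor of $\mathcal S$ of largest order among those that are not identically zero. It has at most $4n(2n+1)$ zeros, and it vanishes wherever the rank drops. This gives the bound.

Let $\Omega$ be the set of points of $\T$ that are eigenvalues of matrices in $\Bb$. It is closed because $\Bb$ is compact. By Lemmas~\ref{Leig} and~\ref{Ladm}, it is also the set where admissibility fails. Since $\Bb$ is convex and contains the Schur matrix $\Am$, (a) holds if and only if $\Omega=\emptyset$. Thus (a) and (b) are equivalent. As $\Xi(1)=\Psi(1)$ is real, \eqref{hs} at $\lambda=1$ with real $x$ gives $\Psi(1)<0$. So (b) implies (c).

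Assume (c), and suppose that $\Omega\ne\emptyset$. Since $1\notin\Omega$, there are points $\lambda_k\in\T\setminus\Omega$ converging to some $\lambda_0\in\Omega$. By (c), $\lambda_0\notin\Lambda$. Hence $\Psi(\lambda_0)$ is invertible and has the same inertia as $\Psi(\lambda_k)$ for large $k$. It is not negative definite, because $\lambda_0\in\Omega$. So these matrices have exactly one positive eigenvalue.

On $\T$ we have $\Psi^\top=\bar\Psi$ and $\Xi(\lambda^{-1})=\Xi(\lambda)^*$. Near $\lambda_0$, therefore,
\[
\pi_\lambda(\tau)=(\tau-1)\det\Psi\cdot\det(\tau\Psi-\Xi^*\bar\Psi^{-1}\Xi),
\]
which has degree exactly $n+1$. The nullity of a Sylvester matrix is the degree of the greatest common divisor. So $\pi_\lambda$ has $\operatorname{rank}\mathcal S(\lambda)-n$ distinct roots. This number is constant near $\lambda_0$, and hence distinct roots do not merge as $\lambda_k\to\lambda_0$. By the last assertion of Lemma~\ref{Ladm} at $\lambda_k$, the roots of $\pi_{\lambda_0}$ are real and the largest is simple.

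Fix $\tau$ strictly between the two largest roots of $\pi_{\lambda_0}$. Then $\tau>1$, since $1$ is a root. Lemma~\ref{Ladm} gives $\Xi^*\bar\Psi^{-1}\Xi-\tau\Psi>0$ at $\lambda_k$ for large $k$. At $\lambda_0$, this matrix is positive semidefinite by continuity, and invertible because $\pi_{\lambda_0}(\tau)\ne0$. Thus the pair at $\lambda_0$ is admissible, a contradiction. So (c) implies (b).
\end{proof}

We arrive at the main result.

\begin{theorem}\label{Tmain}
For any noise model $\Phi\in\mathbf\Pi_{n,T}$ and any tolerances and weights, the data are informative for approximate MRC with guaranteed stability if and only if
\begin{enumerate}
\item condition \eqref{cond} holds for $\star=A$ and for $\star=B$;
\item $\Psi(1)<0$; and
\item $(\Psi(\lambda),\Xi(\lambda))$ is admissible at each of the at most $8n^2+6n$ points $\lambda\in\Lambda$.
\end{enumerate}
In that case the gains of Theorem~\ref{Tmatch} solve the problem. For rational inputs, informativity can be decided exactly in polynomial time. The same holds for the existence of suitable tolerances $D^A,D^B\ge0$ in an affine family with a fixed number of parameters.
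\end{theorem}

\begin{proof}
Since $\Sigma\ne\emptyset$, the characterization follows from \eqref{ball} and Theorems~\ref{Tmatch} and~\ref{Tstab}.

For the complexity claims we use the following result \cite[Thm.~1.1]{renegar}: first-order sentences over the reals with a fixed number of variables, and with densely encoded rational polynomials, are decidable in polynomial time. We write \eqref{cond} and Theorem~\ref{Tstab}(b) as such sentences.

Rational linear algebra computes $Q$ and $\ker N_x$ and decides whether $N\le0$. Represent $\lambda\in\T$ by its real and imaginary parts, with $\lambda^{-1}=\bar\lambda$. Let a Hermitian matrix have characteristic polynomial $\chi$. It is positive semidefinite (definite) if and only if every real root of $\chi$ is nonnegative (positive). It has at most one nonnegative eigenvalue if and only if
\[
\forall z_1,z_2\ge0:\quad\chi(z_1)=\chi(z_2)=0\ \Longrightarrow\ z_1=z_2\text{ and }\chi'(z_1)\ne0.
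\]
The LMI in Definition~\ref{Dadm}(i) has polynomial entries after multiplication by $(\det\Psi)^2$. In case (ii), $\adj\Psi$ is a nonzero multiple of $vv^*$, so the condition is $(\adj\Psi)^\top\Xi\adj\Psi\ne0$.

Only a fixed number of variables occur. All polynomials have degree $O(n^2)$, and their coefficients can be computed in polynomial time by interpolation. Quantifying over a fixed number of tolerance parameters preserves these properties.
\end{proof}

\begin{remark}
Under either assumption of \cite[Thm.~4]{wang}, $\Psi$ is invertible on $\T$. Then $\Psi(1)<0$ gives $\Psi<0$ on $\T$, so condition 3) is automatic. This is why it does not appear in \eqref{old}.
\end{remark}

\begin{remark}
Lemmas~\ref{Leig} and~\ref{Ladm} apply to every $\lambda\in\C$. Hence, for Hurwitz $\Am$, all of $\Bb$ is Hurwitz if and only if the pair \eqref{psixi} is admissible for every imaginary $\lambda$. This covers the cases excluded by the eigenvalue assumption in the stability lemma of \cite[Sec.~3.2]{robust}.
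\end{remark}

\section{Limits of Tractability}

There are three natural ways to ask for more than Theorem~\ref{Tmain}. The first is to treat the whole matrix $D^A$ as a design variable, as in \cite[Sec.~VI]{wang}. The second is to require stability on $\Sigma$ only.

The third is to use input/output data. Consider
\[
y(t+1)=\As\varphi(t)+\Bs u(t)+w(t),\qquad u=K\varphi+Lr,
\]
where $\varphi(t)=\col(y(t-n_y),\dots,y(t),u(t-n_u),\dots,u(t-1))$. Let $X_-$ and $X_+$ have columns $\varphi(t)$ and $y(t+1)$. Let $\Am$ act on the outputs in $\varphi$ only and define a stable autoregressive model. Define $\Sigma$ and $\Sigma^{K,L}$ by the same formulas as before. Guaranteed stability now means that the closed-loop matrix for the state $\varphi$ is Schur for all $(A,B)\in\Sigma^{K,L}$. For $n_y=n_u=0$ this is Definition~\ref{Dinf}. Theorem~\ref{Tmatch} holds in this setting, with block sizes adjusted, because its proof does not use that $\Am$ is square. The difficulty lies in stability.

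\begin{theorem}\label{Thard}
The following problems are NP-hard, even for noiseless data that determine the plant uniquely.
\begin{itemize}
\item[(a)] With $\Gamma^A=I$, $\Gamma^B=I$ and $D^B=0$, decide whether some $D^A\ge0$ makes the data informative for approximate MRC with guaranteed stability.
\item[(b)] With given tolerances and weights, decide whether there are $K,L$ such that $\Sigma\subseteq\Sigma^{K,L}$ and $A+BK$ is Schur for all $(A,B)\in\Sigma$.
\item[(c)] With given tolerances and weights, decide whether single-input single-output data are informative for approximate MRC with guaranteed stability.
\end{itemize}
Moreover, let a rational $\sigma\in(0,1]$ be part of the input in (a). It is NP-hard to distinguish positive instances from those in which $\Bb(\sigma^2D^A,\Gamma^A)$ contains a non-Schur matrix for every pair $(D^A,\Gamma^A)$ that makes the data informative for approximate MRC.
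\end{theorem}

The last statement shows that (a) stays hard if the weight is also free, and if an exponentially large loss in tolerance is accepted. The proof rests on the following family of polynomials.

\begin{lemma}\label{Lgadget}
Let $q\ge1$ and let $\varepsilon\in(0,1]$ be rational. In time polynomial in $q$ and the bit size of $\varepsilon$, one can construct a rational $\mu\in(0,\frac12)$ and an injective rational affine map $(\xi,\zeta)\mapsto h$ from $\R^q\times\R^q$ to the monic real polynomials of degree $4q$, such that for all $\xi,\zeta\in[-1,1]^q$:
\begin{itemize}
\item[(a)] if $\xi_j\zeta_j\ge0$ for all $j$, then all roots of $h$ have modulus at most $1-\mu$;
\item[(b)] if $\xi_j\zeta_j\le-\varepsilon$ for some $j$, then some root of $h$ has modulus at least $1+\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
The points $\lambda_j=(j+\mathrm i)/(j-\mathrm i)$, $j=1,\dots,q$, are distinct and lie on the open upper half of $\T$. Let $\chi(z)=\prod_j(z-\lambda_j)(z-\bar\lambda_j)$. Any complex values at these points are taken by a unique real polynomial of degree less than $2q$, found by solving a linear system with a rational matrix. Define such polynomials $\omega_j$ by $\omega_j(\lambda_j)=\mathrm i\lambda_j^{2q}$ and $\omega_j(\lambda_l)=0$ for $l\ne j$. Let $C_0$ be the sum of the absolute values of all their coefficients, and put
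\[
\kappa=\frac{2^{-2q-1}}{1+C_0},\qquad\omega(z)=z^{2q}+\kappa\sum_j\zeta_j\omega_j(z),\qquad g=\chi\omega.
\]
Let $f$ be the real polynomial of degree less than $2q$ with
\[
f(\lambda_j)=\lambda_j^{2q+1}\chi'(\lambda_j)(\kappa\varepsilon/2+\mathrm i\xi_j).
\]
Since $g'(\lambda_j)=\lambda_j^{2q}\chi'(\lambda_j)(1+\mathrm i\kappa\zeta_j)$, we have $f(\lambda_j)=\lambda_j\gamma_jg'(\lambda_j)$, where
\begin{equation}\label{gamma}
\gamma_j=\frac{\kappa\varepsilon/2+\mathrm i\xi_j}{1+\mathrm i\kappa\zeta_j},\qquad|\gamma_j|\le2,\qquad\re\gamma_j=\frac{\kappa(\varepsilon/2+\xi_j\zeta_j)}{1+\kappa^2\zeta_j^2}.
\end{equation}

Choose an integer $C\ge2^{4q+1}$ that bounds $|f|$, $|f'|$ and $|g''|$ for $|z|\le2$ and $\xi,\zeta\in[-1,1]^q$. Let it also bound the numbers $1/|\chi'(\lambda_j)|$ and the reciprocal distances between the roots of $\chi$. Such a $C$ is obtained from the coefficients and the $\lambda_j$ in polynomial time. Define
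\[
h=g+\eta f,\qquad\eta=\frac{\kappa\varepsilon}{80C^2},\qquad\mu=\frac{\eta\kappa\varepsilon}{8}=10C^2\eta^2.
\]
The values $h(\lambda_j)=\eta f(\lambda_j)$ determine $\xi$, and then $\omega=(h-\eta f)/\chi$ determines $\zeta$. So the map is injective.

On $|z|=\frac12$ we have $|\omega-z^{2q}|\le\frac12|z|^{2q}$ and $|\chi|\ge2^{-2q}$. Hence $|g|\ge1/C>\eta|f|$ there. By Rouch\'e's theorem, $\omega$, $g$ and $h$ each have $2q$ roots in $|z|<\frac12$.

Next let $z_j=\lambda_j(1-\eta\gamma_j)$, and consider the disc of radius $8C^2\eta^2\le\eta$ about $z_j$. It lies within distance $3\eta$ of $\lambda_j$. On its boundary,
\begin{align*}
|h(z)-g'(\lambda_j)(z-z_j)|&\le|g(z)-g'(\lambda_j)(z-\lambda_j)|+\eta|f(z)-f(\lambda_j)|\\
&\le\tfrac92C\eta^2+3C\eta^2<8C\eta^2\le|g'(\lambda_j)(z-z_j)|.
\end{align*}
So $h$ has exactly one root in this disc. The $q$ discs and their conjugates are disjoint, as $6\eta<1/C$, and they do not meet $|z|\le\frac12$. All $4q$ roots are thus accounted for.

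Finally, $0\le|z_j|-(1-\eta\re\gamma_j)\le2\eta^2$. The modulus of the root near $z_j$ therefore differs from $1-\eta\re\gamma_j$ by at most $\mu$. By \eqref{gamma}, $\eta\re\gamma_j\ge2\mu$ if $\xi_j\zeta_j\ge0$, and $\eta\re\gamma_j\le-2\mu$ if $\xi_j\zeta_j\le-\varepsilon$.
\end{proof}

We also need a bound of Elsner \cite{elsner}. For $d\times d$ matrices $F,F'$ of norm at most $\beta$,
\begin{equation}\label{elsner}
\|F-F'\|<\mu^d/(2\beta)^{d-1}\quad\Longrightarrow\quad|\rho(F)-\rho(F')|<\mu.
\end{equation}
Indeed, each eigenvalue $z$ of $F$ satisfies $|\det(zI-F')|\le\|F-F'\|(2\beta)^{d-1}<\mu^d$, and the roles of $F$ and $F'$ can be exchanged.

\begin{proof}[Proof of Theorem~\ref{Thard}]
We reduce from the NP-complete problem \textsc{Partition} \cite{garey}: given $a\in\mathbb Z^k$, is there an $s\in\{\pm1\}^k$ with $a^\top s=0$? Call such an $s$ a \emph{solution}.

(\underline{Construction}): Let $q=k+2$, $n=4q$, $\ell=2k(1+\|a\|_1)$ and $\varepsilon=\sigma^2/(2\ell^3)$. For $\theta=\col(\theta_0,\dots,\theta_k)$, with $\theta_{k+1}:=\theta_0$, put
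\[
\xi_j=\frac{\theta_j-\theta_{j-1}}\ell,\quad\zeta_j=\frac{\theta_j+\theta_{j-1}}\ell\quad(1\le j\le k+1),\qquad\xi_q=-\zeta_q=\frac1\ell\sum_{j=1}^ka_j\theta_j.
\]
These numbers lie in $[-1,1]$ if $\|\theta\|_\infty\le k$. Let $F(\theta)$ be the companion matrix of the polynomial $h$ of Lemma~\ref{Lgadget}, with ones on the subdiagonal and the negated coefficients in the last column. Then
\[
F(\theta)=F_0+E\theta e_n^\top,\qquad E=\mat{E_0&E_1},
\]
where $E_0$ is a single column and $E$ has full column rank $k+1$. By Lemma~\ref{Lgadget}(a), $F_0$ is Schur. For $v\in\R^k$ write $\hat v=\col(1,v)$. We claim:
\begin{itemize}
\item[(P1)] If $s$ is a solution and $|\delta|\le1$, then $\rho(F(\delta\hat s))\le1-\mu$.
\item[(P2)] If $\sigma\le\|\theta\|_\infty\le k$ and $\rho(F(\theta))<1+\mu$, then $\theta_1,\dots,\theta_k$ are nonzero and their signs form a solution.
\end{itemize}
In (P1), all products $\xi_j\zeta_j$ vanish. For (P2), let $\vartheta=\|\theta\|_\infty$. Lemma~\ref{Lgadget}(b) gives
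\[
\theta_j^2-\theta_{j-1}^2>-\frac{\vartheta^2}{2\ell}\quad(1\le j\le k+1),\qquad\Big(\sum_ja_j\theta_j\Big)^2<\frac{\vartheta^2}{2\ell}.
\]
Going around the cycle from an entry of largest modulus, we get $|\theta_j|/\vartheta\ge\theta_j^2/\vartheta^2\ge1-k/(2\ell)>0$ for all $j$. So the sign vector $s$ satisfies
\[
|a^\top s|\le(2\ell)^{-1/2}+\frac{k\|a\|_1}{2\ell}\le\frac12+\frac14.
\]
As $a^\top s$ is an integer, it is zero.

Choose an integer $\beta\ge4(k+1)(1+\|F_0\|+\|E\|)$ of polynomial bit size, and let $\nu=(\mu/(2\beta))^{n+1}$. The matrices compared below have size $n$ or $n+1$, norm at most $\beta$, and distance at most $\beta\nu$. So \eqref{elsner} applies to them.

For (a) and (b), take
\[
\Am=F_0,\quad\As=F_0+E_0e_n^\top,\quad\Bs=\Bm=E_1,\quad\Gamma^A=\diag(\nu^{-2},\dots,\nu^{-2},1),
\]
with $\Gamma^B=I$, $D^B=0$ and $\Phi=\diag(0,-I)$. Start at $x(0)=e_1$, apply $n$ zero inputs, and then apply the $k$ unit vectors. Since $\As$ is a companion matrix, $\col(X_-,U_-)$ is upper triangular with unit diagonal. Thus $\Sigma=\{(\As,\Bs)\}$, and the data have polynomial bit size. The gain $L=I$ matches $\Bm$, and
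\[
\As+\Bs K-\Am=E\col(e_n^\top,K).
\]
The rational change of coordinates $x\mapsto(\Gamma^A)^{-1/2}x$ turns $\Gamma^A$ into $I$, so we may argue in the present coordinates.

(\underline{Part (a) and the gap}): Let $s$ be a solution. Take $K=se_n^\top$ and $D^A=E\hat s\hat s^\top E^\top$. Then \eqref{match} holds for the plant, and
\[
\Bb=\{F_0+E\hat s\delta^\top\mid\delta\in\R^n,\ \delta^\top\Gamma^A\delta\le1\}.
\]
Each member is within $|E\hat s|\nu$ of $F(\delta_n\hat s)$, where $|\delta_n|\le1$. It is Schur by (P1) and \eqref{elsner}.

Conversely, suppose that $K$ achieves matching for some tolerance $D$ and some weight $\Gamma>0$, and that all of $\Bb(\sigma^2D,\Gamma)$ is Schur. Let $v=K\Gamma e_n/\Gamma_{nn}$. From $\Gamma\ge\Gamma e_ne_n^\top\Gamma/\Gamma_{nn}$ and \eqref{match}, we get
\begin{equation}\label{segment}
\Gamma_{nn}E\hat v\hat v^\top E^\top\le D.
\end{equation}
Hence $F(\delta\hat v)\in\Bb(\sigma^2D,\Gamma)$ for $|\delta|\le\sigma$. With $\delta=\sigma/\|\hat v\|_\infty$, (P2) yields a solution. This proves the last statement of the theorem, and (a) follows with $\sigma=1$.

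(\underline{Part (b)}): Take $\sigma=1$ and $D^A=(k+1)EE^\top$. Since $E$ has full column rank, matching means
\[
\|\col(e_n^\top,K)(\Gamma^A)^{1/2}\|^2\le k+1.
\]
If $s$ is a solution, then $K=se_n^\top$ satisfies this and gives the Schur closed loop $F(\hat s)$. Conversely, if $K$ achieves matching, then $v=Ke_n$ satisfies $|v|^2\le k$ and $\|K-ve_n^\top\|\le\nu\sqrt{k+1}$. If $\As+\Bs K$ is also Schur, then $\rho(F(\hat v))<1+\mu$ by \eqref{elsner}, and (P2) yields a solution.

(\underline{Part (c)}): Take $\sigma=1$. Write $F(\hat v)=J+(b+E_1v)e_n^\top$, where $J$ is the subdiagonal shift. Let $n_y=0$, $n_u=n$ and
\[
\As=\mat{0&-b^\top},\quad\Am=0,\quad\Bs=\Bm=1,\quad(\Gamma^A)^{-1}=\diag(0,kE_1E_1^\top)+\nu^2I,
\]
with $D^A=1$, $D^B=0$ and $\Gamma^B=1$. Use noiseless data with $T=n+2$, $y(0)=1$, $u(1)=1$ and all other inputs zero. Then $\col(X_-,U_-)$ is invertible, so the plant is identified. The gain $L=1$ matches $\Bm$.

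The row vectors $\delta$ with $\delta\Gamma^A\delta^\top\le1$ are exactly those of the form
\[
\delta(v,c)=\mat{0&(E_1v)^\top}+\nu c^\top,\qquad|v|^2/k+|c|^2\le1.
\]
Matching means that $\As+K=\delta(v,c)$ for such a pair $(v,c)$. Each $(A,B)\in\Sigma^{K,L}$ has $A+BK=\delta(v',c')$ for some such pair $(v',c')$. Its closed-loop matrix
\[
\mat{A+BK\\ \mat{0&J^\top}+e_nK}\quad\text{is within $2\nu$ of}\quad\mat{0&(E_1v')^\top\\0&F(\hat v)^\top},
\]
whose spectral radius is $\rho(F(\hat v))$. If $s$ is a solution, then $(v,c)=(s,0)$ gives guaranteed stability by (P1) and \eqref{elsner}. Conversely, guaranteed stability gives $\rho(F(\hat v))<1+\mu$, and (P2) yields a solution.
\end{proof}

The LMIs \eqref{old} are jointly affine in $D^A$ and the other unknowns, so they describe a convex set of tolerances. No exact condition can have this form, whatever its size and whether or not $\mathrm P=\mathrm{NP}$.

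\begin{corollary}\label{Ccomp}
For each $k\ge1$ there is an instance with $n=4k+8$ for which the set $\mathcal D$ of tolerances $D^A$ that give informativity with guaranteed stability has at least $2^k$ connected components.
\end{corollary}

\begin{proof}
Use the construction for (a) with $a=0$ and $\sigma=1$. For $D\in\mathcal D$, let
\[
\mathcal V(D)=\{v\in\R^k\mid E\hat v\hat v^\top E^\top\le D\}.
\]
This set is convex, and it is nonempty by \eqref{segment}. By (P2), applied to $\hat v/\|\hat v\|_\infty$, none of its points has a zero entry. So it lies in one open orthant, with sign vector $s(D)$.

Let $D_l\to D$ in $\mathcal D$ and $v_l\in\mathcal V(D_l)$. The $v_l$ are bounded because $E$ has full column rank, and their accumulation points lie in $\mathcal V(D)$. Thus $s(\cdot)$ is locally constant on $\mathcal D$. Every $s\in\{\pm1\}^k$ is a solution, and so is attained at $D=E\hat s\hat s^\top E^\top$.
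\end{proof}

\section{Numerical Example}

Real and complex stability radii can be far apart \cite{hp}. We show that a single short experiment can produce such a gap, and that no choice of tolerances repairs it. Let $0<\varepsilon\le\frac14$ and $c=1+1/\varepsilon$. Consider
\[
\As=\mat{0&1\\0&2},\qquad\Am=\mat{0&1\\2\varepsilon-1&0},\qquad\Bs=\Bm=e_2,
\]
and the data
\[
\mat{x(0)&\cdots&x(3)}=\mat{c&0&1&0\\0&1&0&c},\qquad U_-=\mat{1&-2&c},
\]
with noise bound $W_-W_-^\top\le\sigma^2e_2e_2^\top$. The consistent systems are $\mat{\As&\Bs}+e_2\mat{d_1&d_2&d_3}$, where
\[
(cd_1+d_3)^2+(d_2-2d_3)^2+(d_1+cd_3)^2\le\sigma^2.
\]
In particular, $(d_1^2+d_3^2)/\varepsilon^2+(d_2-2d_3)^2\le\sigma^2$.

First let $\sigma\le1$. Choose $K=\mat{2\varepsilon-1&-2}$, $L=1$ and
\[
D^A=e_2e_2^\top,\quad\Gamma^A=\diag\big(\tfrac1{2\varepsilon^2},1\big),\quad D^B=\varepsilon^2e_2e_2^\top,\quad\Gamma^B=1.
\]
Then $A+BK-\Am=e_2\mat{d_1+(2\varepsilon-1)d_3&d_2-2d_3}$ and $BL-\Bm=d_3e_2$, so \eqref{match} holds on $\Sigma$. Each matrix in $\Bb$ has characteristic polynomial $z^2-\delta_2z+(1-2\varepsilon-\delta_1)$ with $|\delta_1|\le\sqrt2\varepsilon$ and $|\delta_2|\le1$. The constant term lies in $(0,1)$, so the matrix is Schur. Hence the data are informative with guaranteed stability, and the test of Theorem~\ref{Tmain} succeeds.

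Now let $\sigma\ge2\varepsilon$, and take \emph{any} tolerances, weights and gains with $\Sigma\subseteq\Sigma^{K,L}$. The choices $d=(0,\pm\sigma,0)$ give two members of $\Bb$ that differ by $2\sigma e_2e_2^\top$. Since $\Bb$ is convex and symmetric about $\Am$, it contains $\Am+\sigma e_2e_2^\top$. Thus $D^A\ge\sigma^2\Gamma^A_{22}e_2e_2^\top$, and in particular $D^A\ne0$. The vector $x=\col(1-2\varepsilon,-\mathrm i)/(2\varepsilon)$ satisfies $(\mathrm iI-\Am^\top)x=e_2$, so
\[
x^*\Psi(\mathrm i)x\ge\Gamma^A_{22}\Big(\frac{\sigma^2}{4\varepsilon^2}-1\Big)\ge0.
\]
Therefore $\Psi(1)<0$ and \eqref{ham} cannot both hold.

So \cite[Thm.~4]{wang} certifies no noise level $\sigma\ge2\varepsilon$, whereas Theorem~\ref{Tmain} certifies every $\sigma\le1$. The ratio is at least $500$ for $\varepsilon=10^{-3}$, and it is unbounded as $\varepsilon\to0$.

\section{Conclusions}

We have characterized informativity for approximate MRC with guaranteed stability without a Slater condition or an eigenvalue assumption. The matching conditions involve at most one scalar for each gain, and stability is settled at $O(n^2)$ frequencies. The problem is decidable in polynomial time for given tolerances, and also when they depend affinely on a fixed number of parameters. It is NP-hard for a free tolerance matrix, for stability on the consistent systems only, and for input/output data. Our decision procedure uses exact arithmetic, and our reductions use numbers of exponential magnitude. A numerically reliable implementation, and hardness in the strong sense, are left for future work.

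\end{document}
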